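\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\RF}{\leq_{RF}}
\newcommand{\res}{\restriction}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
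\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}

\title[Irreducible ultrafilters under the Ultrapower Axiom]{Irreducible ultrafilters and the Galvin property under the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ultrapower Axiom ($\UA$) and $\GCH$ imply Goldberg's Irreducible Ultrafilter Hypothesis: up to isomorphism, the irreducible $\sigma$-complete ultrafilters are linearly ordered by the Mitchell order. No bound on large cardinals is needed. On the other hand, we show by forcing that $\UA+\GCH$ does not imply that irreducible ultrafilters are Dodd sound. In one model of this theory, some Galvin ultrafilter is not an iterated sum of $p$-points. In another, there is a non-Galvin $\kappa$-complete ultrafilter over $\kappa$ but no inner model with a strong cardinal.
\end{abstract}
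\maketitle

\section{introduction}

A $\kappa$-complete ultrafilter $U$ over $\kappa$ has the \textit{Galvin property} if
$$\forall \la X_i\mid i<\kappa^+\ra\subseteq U\ \exists J\in[\kappa^+]^\kappa,\ \bigcap_{i\in J}X_i\in U.$$
Galvin proved this for normal ultrafilters, and Benhamou \cite{Ben} proved it for iterated sums of $p$-points. Benhamou deduced that every $\kappa$-complete ultrafilter over $\kappa$ is Galvin in the Mitchell--Steel models with no measurable limit of superstrong cardinals. Benhamou and Goldberg \cite{BG} then showed that in all the Mitchell--Steel models, the Galvin ultrafilters are exactly the iterated sums of $p$-points.

Both results have two inputs. The first is Goldberg's \textit{Ultrapower Axiom} \cite{UA}, which says that any two ultrapowers of the universe have a common internal ultrapower, with commuting embeddings. It implies that every $\sigma$-complete ultrafilter factors into finitely many irreducible ones. The second is Schlutzenberg's theorem \cite{Sch} that the irreducible ultrafilters of a Mitchell--Steel model lie on its extender sequence. Up to isomorphism, they are therefore \textit{linearly ordered by the Mitchell order} and \textit{Dodd sound}.

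The second input depends on fine structure, whereas $\UA$ is expected to hold in canonical models for all large cardinals. So one would like to know how much of the second input follows from the first. We answer this under $\GCH$: linearity follows, and Dodd soundness does not.

\subsection{The Irreducible Ultrafilter Hypothesis}
Goldberg proved from $\UA$ that the Mitchell order is linear on Dodd sound ultrafilters \cite[\S4.3]{UA}. He named its linearity on all irreducible ultrafilters the \textit{Irreducible Ultrafilter Hypothesis}. Whether $\UA$ implies it is the main open problem of \cite{RF}, stated there as Question 9.3. In Section~\ref{sec:linear} we prove:
\vskip 0.3cm
\textbf{Theorem \ref{thm:IUH}.} Assume $\UA+\GCH$. If $U$ and $W$ are uniform irreducible ultrafilters over cardinals, then $U\equiv_{RK}W$, $U\in M_W$, or $W\in M_U$.
\vskip 0.3cm
The theorem applies at every level of supercompactness. For canonical models, the conclusion was open already at the finite levels \cite[\S4.3]{UA}. Goldberg conjectured in \cite[\S9]{RF} that some large cardinal axiom refutes the hypothesis. Any such axiom must now refute $\UA+\GCH$ as well.

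We draw two consequences. The Rudin--Frol\'ik lattice is distributive (Corollary \ref{cor:dist}), and irreducible ultrafilters satisfy an initial segment condition, one measure at a time (Corollary \ref{cor:ISC}).

\subsection{Galvin ultrafilters without Dodd soundness}
Dodd soundness asks that the ultrapower contain the whole sequence of these measures. In Sections \ref{sec:forcing} and \ref{sec:galvin} we show that this can fail.
\vskip 0.3cm
\textbf{Theorem \ref{thm:models}.} Relative to a strong cardinal, the following is consistent: $\UA+\GCH$ holds, there is no inner model with a strong cardinal, and some irreducible $\kappa$-complete ultrafilter $W$ over $\kappa$ is neither an iterated sum of $p$-points nor isomorphic to a Dodd sound ultrafilter. One can arrange that $W$ is Galvin, and one can arrange that it is not.
\vskip 0.3cm
Thus Dodd soundness cannot be dropped from the characterization in \cite{BG}, or from the main theorem of \cite{Ben}. Without $\UA$, Gitik had obtained a Galvin ultrafilter which is not an iterated sum of $p$-points (see the addendum to \cite{Ben}), and Benhamou and Gitik \cite{BGi} had obtained a non-Galvin ultrafilter from one measurable cardinal.

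Our forcing borrows nonstationary supports and self-coding clubs from Friedman and Magidor \cite{FM}. Preserving $\UA$ by making lifts unique is the method of Ben-Neria and Kaplan \cite{BK} and of Kaplan \cite{Kap}. The new point is to make a two-step iteration lift to a single irreducible ultrafilter.

\subsection*{Notations}
All ultrafilters are $\sigma$-complete. For an elementary $j_M:V\to M$ and $X\subseteq M$, let
$$H^M(X)=\{j_M(f)(s)\mid f\in V,\ s\in X^{<\omega}\}.$$
We call $M$, together with $j_M$, an \textit{ultrapower} if $M=H^M(\{s\})$ for some $s$, called a \textit{seed}. An embedding is \textit{internal} if it is definable over its domain from parameters. We write $P\RF N$ if there is an internal ultrapower embedding $i:P\to N$ with $i\circ j_P=j_N$. A nonprincipal ultrafilter $U$ is \textit{irreducible} if nothing lies strictly between $V$ and $M_U$ in this order. Its \textit{size} $\lambda_U$ is the least cardinality of a set in $U$. An ultrafilter $U$ over $\kappa$ is \textit{Dodd sound} if the map $X\mapsto j_U(X)\cap[id]_U$ on $P(\kappa)$ belongs to $M_U$. For ultrafilters over an ordinal, the \textit{Ketonen order} is given by $U<_kW$ if $j_W[U]$ is contained in an ultrafilter of $M_W$ which concentrates on $[id]_W$. Finally, $x\sqsubseteq y$ means that $x$ is an initial segment of the set of ordinals $y$.

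\section{The Mitchell order on irreducible ultrafilters}\label{sec:linear}

We use the following results of Goldberg.

\begin{fact}[{\cite{UA,Ket}}]\label{fact:min}
If $i,k:P\to N$ are elementary embeddings of inner models and $i$ is internal, then $i(\alpha)\leq k(\alpha)$ for all ordinals $\alpha$. In particular, the witness to $P\RF N$ is unique.
\end{fact}

\begin{fact}[{\cite{Ket,RF}, \cite[Chapter 5]{UA}}]\label{fact:UA}
Assume $\UA$.
\begin{enumerate}
\item The Ketonen order wellorders the ultrafilters over any ordinal.
\item Let $W$ be an ultrafilter over an ordinal $\theta$, and let $i,i'$ witness $P\RF N$ and $M_W\RF N$. Then $\{X\in P\mid X\subseteq j_P(\theta),\ i'([id]_W)\in i(X)\}$ is the $<_k$-least ultrafilter of $P$ over $j_P(\theta)$ which contains $j_P[W]$. It is denoted by $t_P(W)$.
\item Any two ultrapowers $P,P'$ have a least upper bound $P\vee P'$ in $\RF$. It is the only upper bound which is generated by the images of $P$ and $P'$.
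\item Every ultrapower has finitely many $\RF$-predecessors.
\end{enumerate}
\end{fact}

\begin{fact}[{The Irreducibility Theorem, \cite[\S8.2]{UA}}]\label{fact:irr}
Assume $\UA+\GCH$, and let $U$ be irreducible of size $\lambda$. If $\lambda$ is not inaccessible, then $M_U$ is closed under $\lambda$-sequences. If $\lambda$ is inaccessible, then $M_U$ is closed under ${<}\lambda$-sequences, and each subset of $M_U$ of size $\lambda$ is contained in a set of $M_U$ which has size $\lambda$ there.
\end{fact}

\begin{lemma}\label{lem:factor}
Suppose that $j:V\to M$ and $k:M\to N$ are elementary, $k$ is internal, and $k\circ j$ is an ultrapower embedding. Then $j$ and $k$ are ultrapower embeddings.
\end{lemma}
\begin{proof}
Let $s$ be a seed of $N$, and let $Y\in M$ be derived from $k$ using $s$. Then $k$ is the ultrapower by $Y$. If $x\in M$, then $k(x)=k(j(g))(s)$ for some $g$, so $x$ is the value which $j(g)$ takes $Y$-almost everywhere. Hence $M=H^M(\{Y\})$.
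\end{proof}

\begin{definition}
We write $U\prec W$ if $M_W$ is closed under $\lambda_U$-sequences and contains an isomorphic copy of $U$ over $\lambda_U$. In this context we identify $U$ with the copy.
\end{definition}

\begin{lemma}\label{lem:prec}
Let $U,W,X$ be irreducible.
\begin{enumerate}
\item If $U\prec W$, then $U$ is irreducible in $M_W$, and $\Ult(M_W,U)=\Ult(M_U,j_U(W))$ is an upper bound of $M_U$ and $M_W$ generated by their images.
\item If $U,W\prec X$ and $M_X\models U\prec W$, then $U\prec W$.
\item Assume $\UA+\GCH$. Then $\lambda_U<\lambda_W$ implies $U\prec W$, which implies $\lambda_U\leq\lambda_W$. Moreover, $\prec$ is transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By closure, the ultrapower embedding of $M_W$ by $U$ is $j_U\res M_W$. We have $j_U\circ j_W=j_U(j_W)\circ j_U$, and $j_U([id]_W)$ generates the target over $M_U$. A nontrivial decomposition of $U$ as a sum in $M_W$ would also be one in $V$.

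(2) The ultrapower of $M_X$ by $W$ is contained in $M_W$. It contains $U$ and all $\lambda_U$-sequences of ordinals.

(3) The first implication follows from Fact \ref{fact:irr} and $\GCH$. The second follows from $\GCH$, since $W\notin M_W$. Suppose $U\prec X\prec W$. Then $M_W$ computes $j_X(H(\lambda_X^+))$. This set contains $U$, because $\lambda_U\leq\lambda_X<j_X(\lambda_X)$ and $M_X\models\GCH$. So $U\prec W$.
\end{proof}

The main step looks downward in the Rudin--Frol\'ik order. It says that two different last steps of a factorization start from a common root.

\begin{lemma}\label{lem:root}
Assume $\UA+\GCH$. Let $P\neq P'$ be ultrapowers, and let $i,i'$ witness $P,P'\RF N$. Suppose that $i,i'$ are ultrapowers by irreducible ultrafilters of sizes $\lambda,\lambda'$, and that $i'(\lambda')\leq i(\lambda)$. Then there is $R\RF P,P'$ such that $P'$ is the ultrapower of $R$ by an irreducible ultrafilter. If $R=V$, then $i'=j_P\res P'$.
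\end{lemma}
\begin{proof}
Write $j=j_P$ and $j'=j_{P'}$. By irreducibility $N=P\vee P'$, so $N$ is generated by $\ran(i)\cup\ran(i')$. We begin with a variant of the Dodd parameter.

\begin{claim}\label{cl:par}
There are ordinals $p,p'$ and $a<\lambda$ such that $i(p)=i'(p')$ and $P=H^P(\{p,a\})$.
\end{claim}
\begin{proof}
Let $\nu=i(\lambda)$, and let $q$ be the least ordinal with $N=H^N(\nu\cup\{q\})$. Let $\eta$ be least with $i'(\eta)\geq\nu$, and let $p'$ be least with $P'=H^{P'}(\eta\cup\{p'\})$. We have $i'[\eta]\subseteq\nu$, and $N$ is generated over $\ran(i')$ by an ordinal below $i'(\lambda')\leq\nu$. Hence $q\leq i'(p')$.

Write $i'(p')=j_N(f)(q,s)$ with $s\in\nu^{<\omega}$. If $q<i'(p')$, then by elementarity $p'=j'(f)(q_0,s_0)$ for some $q_0<p'$ and $s_0\in\eta^{<\omega}$. This contradicts the choice of $p'$, so $q=i'(p')$. In the same way, $q=i(p)$ for the least $p$ with $P=H^P(\lambda\cup\{p\})$. A seed of $P$ requires only finitely many parameters from $\lambda$, and we let $a<\lambda$ code them.
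\end{proof}

Keep $q=i(p)=i'(p')$, and let $\mu=(|a+\omega|^+)^P\leq\lambda$. By Fact \ref{fact:irr}, $N$ is closed under $\mu$-sequences in $P$.

\begin{claim}\label{cl:size}
$\lambda'\leq\mu$.
\end{claim}
\begin{proof}
Suppose $\mu<\lambda'$. Then $N$ is also closed under $\mu$-sequences in $P'$, so $\mu$ is regular in $P'$. By $\GCH$, the set $\Sigma=\{i(B)\mid B\in P,\ B\subseteq a+1\}$ belongs to $N$ and has size at most $\mu$ there. Let $\beta$ be least with $i'(\beta)>i(a)$. In $P'$, put
$$\mathcal A=\{B\subseteq\beta\mid i(a)\in i'(B)\text{ and } i'(B)\cap(i(a)+1)\in\Sigma\}.$$
Since $i'[\beta]\subseteq i(a)+1$, the set $i'(B)\cap(i(a)+1)$ determines $B$. So $|\mathcal A|^{P'}\leq\mu$. Let $x=\min\bigcap i'[\mathcal A]$. Then $x\leq i(a)$ and $x\in H^N(\ran(i')\cup\{i'[\mu]\})$.

Suppose $(p,a)\in j(X)$. The set $B=\{\xi<\beta\mid(p',\xi)\in j'(X)\}$ is in $\mathcal A$, because
$$i'(B)\cap(i(a)+1)=\{\xi\leq i(a)\mid(q,\xi)\in j_N(X)\}=i(\{\xi\leq a\mid(p,\xi)\in j(X)\}).$$
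Therefore $(q,x)\in j_N(X)$. It follows that $j(f)(p,a)\mapsto j_N(f)(q,x)$ is an elementary embedding of $P$ into $N$. By Fact \ref{fact:min}, $x=i(a)$. Thus $H^N(\ran(i')\cup\{i'[\mu]\})$ contains $\ran(i)$, and so it is all of $N$.

By Solovay's lemma \cite{Sol}, $i'[\mu]$ is definable in $N$ from $\sup i'[\mu]$ and the image of a stationary partition of $\{\alpha<\mu\mid\cf(\alpha)=\omega\}$. So $N$ is generated over $\ran(i')$ by an ordinal $\leq i'(\mu)$. This gives $\lambda'\leq\mu$, a contradiction.
\end{proof}

Now iterate $i'$ once more. Let $N_2=i'(N)$, and consider the two embeddings
$$k_1=i'(i'):N\to N_2,\qquad k_2=i'\res N:N\to N_2.$$
They agree on $\ran(i')$. Since $k_1$ is internal, $k_1\leq k_2$ on the ordinals. Also,
\begin{equation}\label{eq:equal}
k_1(x)=k_2(x)\ \Longrightarrow\ x\in\ran(i').
\end{equation}
Indeed, let $f\in P'$ represent $x$. In the ultrapower $N_2$ of $N$, the function $i'(f)$ represents $k_2(x)$, and a constant function represents $k_1(x)$. If the two are equal, then $f$ is constant almost everywhere by elementarity.

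\begin{claim}\label{cl:extend}
$k_2$ extends to an elementary $e:P\to P_2$ with $P_2$ transitive and $e(N)=N_2$.
\end{claim}
\begin{proof}
Each element of $N_2$ is represented by some $f:\lambda'\to N$ in $P'$. By Fact \ref{fact:irr}, $\ran(f)\subseteq\ran(g)$ for some $g:\lambda'\to N$ in $N$. So the element has the form $k_2(g)(\alpha)$ with $\alpha<k_2(\lambda')$. Thus $k_2$ is the ultrapower of $N$ by its derived extender of length $k_2(\lambda')$, whose measures are over finite powers of $\lambda'$.

By Claim \ref{cl:size}, $P$ and $N$ have the same functions from $\lambda'$ to $N$. We can therefore apply this extender to $P$, and the resulting embedding restricts to $k_2$. Its target has the same ordinals as $N_2$, so it is wellfounded.
\end{proof}

Let $i_2=e(i):P_2\to N_2$. It is internal, and $i_2\circ e=k_2\circ i$. In particular $i_2\circ e\circ j=k_1\circ j_N$. By Lemma \ref{lem:factor}, $P_2$ is an ultrapower with embedding $e\circ j$.

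Choose an ultrafilter $W$ over an ordinal $\theta$ with $j_W=j'$, and let $b=[id]_W$. Let $Z=t_P(W)$. It is derived from $i$ using $i'(b)$, so $i$ is the ultrapower by $Z$.

\begin{claim}\label{cl:common}
$i(Z)\in\ran(i')$.
\end{claim}
\begin{proof}
By elementarity, $e(Z)$ is derived from $i_2$ using $k_2(i'(b))=k_1(i'(b))$. Let $y=k_1(i(a))$. Then $y\leq k_2(i(a))=i_2(e(a))$, so we may derive from $i_2$ and $y$ an ultrafilter $F\in P_2$ over $e(a)+1$. Let $j_F:P_2\to Q$ be its ultrapower, and let $h:Q\to N_2$ be the factor map.

In $P_2$, the model $N_2$ is closed under $e(\mu)$-sequences and $|F|\leq e(\mu)$. So $F\in N_2$, and $j_F\res N_2$ is an internal ultrapower embedding of $N_2$. Thus $j_F(i_2)$ and $j_F\circ k_1\circ i'$ witness $Q,P'\RF j_F(N_2)$. By Fact \ref{fact:UA}(2),
$$t_Q(W)=j_F(e(Z)).$$
The range of $h$ contains $k_1(i(a))=y$ and $k_1(i(p))=k_2(q)=i_2(e(p))$. By Claim \ref{cl:par}, it contains the range of $k_1\circ i$. So $e_1=h^{-1}\circ k_1\circ i$ is an elementary embedding of $P$ into $Q$, and $e_1\circ j=j_Q$. Hence $e_1(Z)$ contains $j_Q[W]$, and therefore $j_F(e(Z))\leq_k e_1(Z)$ in $Q$. Applying $h$, we get
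$$k_2(i(Z))\leq_k k_1(i(Z))\quad\text{in }N_2.$$
Let $\rho$ be the Ketonen rank of $i(Z)$ in $N$. Then $k_2(\rho)\leq k_1(\rho)\leq k_2(\rho)$, so $\rho\in\ran(i')$ by \eqref{eq:equal}. The claim follows, as $i(Z)$ is definable from $\rho$ and $j_N(\theta)$.
\end{proof}

Let $R$ be the transitive collapse of $H^N(\{i(Z)\})$. This hull is contained in both ranges, so there are elementary $r:R\to P$ and $r':R\to P'$ with $i\circ r=i'\circ r'$. Write $Z=r(\bar Z)$. For $X\subseteq j_R(\theta)$ in $R$,
$$X\in\bar Z\iff i'(b)\in i(r(X))\iff b\in r'(X).$$
So $r'$ is the ultrapower by $\bar Z$, which is irreducible in $R$ by elementarity. The ultrafilter derived from $r$ using $(p,a)$ is also derived from the internal embedding $i'\circ r'$. It therefore belongs to $R$, and $R\RF P$.

Finally, suppose $R=V$. Then $Z=j(W)$, so $i=j(j')$ and $j(b)=[id]_Z=i'(b)$. Hence $j$ and $i'$ agree on $\ran(j')\cup\{b\}$, and thus on $P'$.
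\end{proof}

\begin{theorem}\label{thm:IUH}
Assume $\UA+\GCH$. If $U,W$ are irreducible, then $U\equiv_{RK}W$, $U\prec W$, or $W\prec U$. In particular, the Irreducible Ultrafilter Hypothesis holds.
\end{theorem}
\begin{proof}
We prove by induction on $n$ that the conclusion holds whenever $M_U$ and $M_W$ have an upper bound $N$ with at most $n$ predecessors. This suffices by Fact \ref{fact:UA}. The induction hypothesis is first order, so it also holds inside every ultrapower.

We may assume that $U\not\equiv_{RK}W$ and, by Lemma \ref{lem:prec}(3), that both are uniform over the same cardinal $\lambda$. Choose maximal proper predecessors $P,P'$ of $N$ above $M_U,M_W$ respectively. If one of them is above both, we are done by induction. Otherwise $P\neq P'$, and their embeddings into $N$ are ultrapowers by irreducible ultrafilters. After possibly exchanging $U$ and $W$, Lemma \ref{lem:root} gives a root $R$.

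\textit{Case 1: $R=V$.} Then $P'=M_W$, and $j\res M_W$ is internal, where $j=j_P$. Write $j=k\circ j_U$ and $u=k([id]_U)$, so that $\sup j[\lambda]\leq u<j(\lambda)$. Let $g:\lambda\to\mathrm{Ord}$. All proper initial segments of $g$ are in $M_W$, by Fact \ref{fact:irr}. So $j(g)\res u\in j(M_W)\subseteq M_W$. From this function and $j\res\mathrm{Ord}$, the model $M_W$ recovers $g$. Hence $M_W$ is closed under $\lambda$-sequences, and it contains $U=\{X\subseteq\lambda\mid u\in j(X)\}$. So $U\prec W$.

\textit{Case 2: $R\neq V$.} Take an irreducible $X$ with $M_X\RF R$. It is isomorphic to neither $U$ nor $W$, since $M_X$ is below both $P$ and $P'$. By the induction hypothesis for $P$ and for $P'$, it is $\prec$-comparable with each of them. If it lies between them, we finish by transitivity.

In the two remaining cases we work in $M_X$, over which $N$ has fewer than $n$ predecessors. Both $M_X\vee M_U$ and $M_X\vee M_W$ are below $N$, and Lemma \ref{lem:prec}(1) identifies them. If $X\prec U,W$, they are the ultrapowers of $M_X$ by $j_X(U)$ and $j_X(W)$. These are comparable by induction, so $U,W$ are comparable by elementarity. If $U,W\prec X$, they are the ultrapowers of $M_X$ by $U$ and $W$. These are comparable in $M_X$ by induction, and hence in $V$ by Lemma \ref{lem:prec}(2).
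\end{proof}

\begin{corollary}\label{cor:dist}
Assume $\UA+\GCH$. Then the Rudin--Frol\'ik lattice is distributive.
\end{corollary}
\begin{proof}
It suffices to consider the finite lattice below one ultrapower. By Theorem \ref{thm:IUH} and Lemma \ref{lem:prec}(1), the join of two distinct covers of an element covers both of them. So the lattice is upper semimodular, and hence graded. In Lemma \ref{lem:root}, $P'$ covers $R$, and by grading so does $P$. The lattice is thus also lower semimodular, and so it is modular.

A finite modular lattice which is not distributive has an element with three covers, each below the join of the other two. Working in that element, we get $U\prec W\prec X$ with $X\leq_{RK}U\times W$. Since $M_X$ contains $U\times W$ and the projection, $X\in M_X$. This is impossible.
\end{proof}

\begin{corollary}\label{cor:ISC}
Assume $\UA+\GCH$. Let $W$ be irreducible, with $[id]_W$ the least ordinal seed of $M_W$. Then $D\prec W$ for every $D<_kW$. In particular, this holds for the ultrafilter derived from $j_W$ using any $\xi<[id]_W$.
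\end{corollary}
\begin{proof}
View all ultrafilters over one large ordinal, and let $X^-$ be derived from the least ordinal seed of $M_X$. Then $X^-\leq_kX$. If $M_X\RF M_Y$, the argument of Claim \ref{cl:par} shows that the least seed of $M_X$ is mapped to at most that of $M_Y$. So $X^-\leq_kY^-$. If $X\prec Y$ are irreducible, the image of $X^-$ under $j_Y\res\lambda_X$ witnesses $X^-<_kY^-$.

We argue by induction on the number of predecessors of $M_D$. If $D$ is nonprincipal, take an irreducible $X$ with $M_X\RF M_D$. Then $X^-<_kW$, so $X\prec W$ by Theorem \ref{thm:IUH}. In $M_X$ we have $t_{M_X}(D)\leq_kj_X(D)<_kj_X(W)$, so $t_{M_X}(D)\prec j_X(W)$ by induction. Hence $D$ is isomorphic to an $X$-sum of ultrafilters $D_\alpha\prec W$, and $D\prec W$ follows.
\end{proof}

\section{A forcing with unique lifts}\label{sec:forcing}

We will lift an extender $E$, followed by the image of a normal measure $U$, to one ultrafilter $W$. A generic club at the second critical point will code all the generators of $E$. Since $E$ itself is not an ultrafilter, its lift will not be a Rudin--Frol\'ik predecessor of $W$. Further clubs will exclude every other way of lifting $U$.

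\subsection{The ground model}
Start in a fine structural model of $V=K$ which has a strong cardinal but no sharp for one (see \cite{St,Ze}). An \textit{extender on $\delta$} means a total extender $F$ on the sequence with critical point $\delta$. Put $\nu_F=(\delta^{++})^{M_F}$. Call $F$ a \textit{limit extender} if $j_F$ is not an ultrapower embedding and $\cf(\nu_F)=\delta^+$. Let $A$ be the class of cardinals which carry a limit extender.

If $F$ witnesses that $\delta$ is the least $(\delta+2)$-strong cardinal, then $\delta\in j_F(A)$ by the initial segment condition. Let $\kappa$ be the least cardinal carrying an extender $U$ with $\kappa\in j_U(A)$. Cut the universe at the next inaccessible, replace $A$ by $A\cap\kappa$, and call this model $V$. It satisfies $\GCH$.

\begin{fact}\label{fact:K}
\leavevmode
\begin{enumerate}
\item The extenders on $\delta$ are linearly ordered by the Mitchell order $\lhd$, and $F\lhd F'$ implies $\nu_F<\nu_{F'}$. Each element of $M_F$ is $j_F(f)(\xi)$ for some $f:\delta\to V$ and $\xi<\nu_F$.
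\item The last two extenders on $\kappa$ are $E\lhd U$, where $E$ is a limit extender and $U$ is a normal measure. No extender $F\neq U$ has its critical point in $j_F(A)$.
\item If $Z$ is an ultrafilter in a $\sigma$-closed forcing extension of $V$, then $j_Z\res V$ is a finite linear iteration by extenders, with increasing critical points.
\end{enumerate}
\end{fact}
\begin{proof}
By reflection and the minimality of $\kappa$, no extender on $\delta$ has an ultrapower in which $\delta$ is $(\delta+2)$-strong. Together with coherence and the initial segment condition, this gives (1). For the same reason, $U$ is the last extender on $\kappa$. It is normal, as its derived normal measure also concentrates on $A$. If $E$ is the first limit extender on $\kappa$, then $\kappa\in j_F(A)$ exactly when $E\lhd F$. This gives (2).

For (3), $V$ remains the core model of the extension. An embedding into an $\omega$-closed inner model restricts to a normal iteration map of the core model \cite{Schi}. By (1), this iteration is linear with increasing critical points. If it were infinite, $\sigma$-closure would put the sequence of its first $\omega$ critical points in the last iterate, and hence in the $\omega$-th iterate. This is impossible in a direct limit.
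\end{proof}

Let $\kappa_1=j_E(\kappa)$. By (1), $\kappa_1=\sup\{j_E(f)(\kappa)\mid f:\kappa\to\kappa\}$, and $j_E[\kappa^+]$ is cofinal in $j_E(\kappa^+)$. Any $\kappa$ elements of $M_E$ lie in the hull of one seed, so $M_E$ is closed under $\kappa$-sequences.

\subsection{The conditions}
Let $I$ be the set of inaccessibles, so $\max I=\kappa$. For $\alpha\in I$, let $\bC_\alpha$ consist of the closed bounded subsets of $\alpha$ which contain no inaccessible, ordered by end extension. We build two models at once:
$$\bB_\alpha=\bC_\alpha\ \text{ (first model)},\qquad \bB_\alpha=\bC_\alpha\times Add(\alpha,\alpha^+)\ \text{ (second model)}.$$
Here $Add(\alpha,\alpha^+)$ consists of the partial functions from $\alpha^+$ to $2$ of size less than $\alpha$. In both cases $\bB_\alpha$ is $\alpha^+$-c.c. We write $\max b$ for the maximum of the $\bC_\alpha$-part of $b$. A descending sequence of length $\ell<\alpha$ has a greatest lower bound if $\ell=\omega$, or if some term has maximum above $\ell$.

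For $x\in H(\alpha^+)$, fix a surjection $\pi$ from $\alpha$ onto $\mathrm{tc}(\{x\})\cup\alpha$. For club many $\gamma<\alpha$, let the \textit{reflection} $x^\gamma$ be the image of $x$ under the transitive collapse of $\pi[\gamma]$. Modulo clubs, it does not depend on $\pi$ and it preserves $\Delta_0$ relations. On a club of $\gamma$ we have
$$\la x_k\mid k<\alpha\ra^\gamma=\la x_k^\gamma\mid k<\gamma\ra,$$
and, for $\gamma\in I$, also $(x^\gamma)^{\gamma'}=x^{\gamma'}$ for club many $\gamma'<\gamma$. If $j$ has critical point $\alpha$, then $j(\gamma\mapsto x^\gamma)(\alpha)=x$.

A \textit{coloring at $\alpha$} is a function $a:\beta+1\to H(\alpha^+)$, where $\beta<\alpha^+$ is called its \textit{top}. Colors are read as $\bB_\alpha$-names. Given a generic $B\subseteq\bB_\alpha$, a closed set $c\subseteq\dom(a)$ is \textit{$a$-correct} if
$$a(\xi)^B\sqsubseteq c\cap\xi\quad\text{for every }\xi\in c.$$
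The color $\emptyset$ imposes no requirement.

\begin{definition}
A condition $p\in\bP$ consists of $\la a_\alpha\mid\alpha\in I\ra$ and $\la b_\alpha,\dot c_\alpha\mid\alpha\in\supp(p)\ra$ such that:
\begin{enumerate}
\item[(P1)] Each $a_\alpha$ is a coloring at $\alpha$, and $a_\gamma=(a_\alpha)^\gamma$ for all $\gamma\in I$ in some club of $\alpha$.
\item[(P2)] $\supp(p)\subseteq A$, and $\supp(p)\cap\alpha$ is nonstationary in $\alpha$ for each $\alpha\in I$.
\item[(P3)] $b_\alpha\in\bB_\alpha$ forces that $\dot c_\alpha$ is $a_\alpha$-correct and contains the top of $a_\alpha$. The name $\dot c_\alpha$ is in $H(\alpha^+)$.
\end{enumerate}
An extension lengthens the colorings, enlarges the support, and strengthens each $b_\alpha$ to a condition forcing that the new $\dot c_\alpha$ end extends the old one.
\end{definition}

Coherence requirements like (P1) appear in the condensation forcing of Friedman and Holy \cite{FH}. They leave us the following freedom.
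\begin{itemize}
\item[$(\dagger)$] Let $a$ be any coloring at $\alpha$. Take a sufficiently thin club of $\alpha$, disjoint from $\supp(p)$, whose successor points are not in $I$. Replacing $a_\alpha$ by $a$, and $a_\gamma$ by $a^\gamma$ for $\gamma\in I$ in this club, preserves (P1).
\end{itemize}
At points of the club this follows from $(a^\gamma)^{\gamma'}=a^{\gamma'}$. Below any other inaccessible except $\alpha$, the change is bounded. So colorings can be extended arbitrarily. When $\alpha$ is in the support, or is to be added to it, we end with the color $\emptyset$ and add the new top to $\dot c_\alpha$.

We need three variants of $\bP$, each ordered in the same way.
\begin{itemize}
\item $\bP^+$ is defined with $A\cup\{\kappa\}$ in place of $A$.
\item $\bD$ consists of the triples $(p,b,\dot c)$ where $p\in\bP$ and $(b,\dot c)$ satisfies (P3) in $M_E$, at $\kappa_1$, for the coloring $j_E(a^p_\kappa)$.
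\item $\bD'$ consists of the triples $(p,b,\tau)$ where $p\in\bP$, $b\in j_E(\bB_\kappa)$, and $(1,\tau)$ satisfies (P3) at $\kappa$ for $a^p_\kappa$. Here $1$ must force the end extension of $\tau$.
\end{itemize}
Our models are extensions by $\bD$. The poset $\bD'$ is used only for the Galvin property.

Let $\bS$ be one of $\bP,\bD,\bD'$. For each infinite cardinal $\gamma<\kappa$ it factors as $\bP_{\leq\gamma}\times\bS_{>\gamma}$, with $|\bP_{\leq\gamma}|\leq\gamma^+$. Say that $q$ \textit{reduces} a set $D$ \textit{to $\gamma$} if $\{u\mid(u,q_{>\gamma})\in D\}$ is dense in $\bP_{\leq\gamma}$.

\begin{lemma}\label{lem:fusion}
$\bS$ is $\sigma$-closed. Suppose that $\delta\in I\setminus A$, and that for each $\gamma<\delta$, $\mathcal D_\gamma$ is a family of at most $\gamma^{++}$ dense open subsets of $\bS$. Then densely many $q$ have the following property: for club many $\gamma<\delta$, $q$ reduces every member of $\mathcal D_\gamma$ to $\gamma$.
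\end{lemma}
\begin{proof}
Form the \textit{limit} of a descending sequence as follows. Take the union of the supports and the greatest lower bounds of the $b_\alpha$. If $a_\alpha$ is eventually constant, keep it, with a sufficiently late $\dot c_\alpha$. Otherwise, take the union of the colorings, add a new top with color $\emptyset$, and add this top to the union of the sets $\dot c_\alpha$. For sequences of length less than $\alpha$, (P1) and (P2) at $\alpha$ follow by intersecting clubs. The extra coordinates of $\bD$ and $\bD'$ are treated in the same way, using the closure of $M_E$.

Thus $\bS$ is $\sigma$-closed. Also, the conditions of $\bS_{>\gamma}$ in which every $b$ has maximum above $\gamma^{++}$ form a dense set closed under sequences of length at most $\gamma^{++}$. So any condition can be extended above $\gamma$ to reduce all of $\mathcal D_\gamma$ to $\gamma$.

Build a descending sequence $\la q_k\mid k\leq\delta\ra$, a continuous increasing sequence of cardinals $\la\gamma_k\mid k\leq\delta\ra$ with $\gamma_\delta=\delta$, and clubs $C_k\subseteq\delta$. Begin with $\max b>\kappa$ in the extra coordinate. At step $k$, extend $q_k$ above $\gamma_k$ to reduce $\mathcal D_{\gamma_k}$, and choose $C_k$ disjoint from the new support. Then extend the $b_\alpha$ with $\alpha>\gamma_k$ so that $\max b_\alpha>\sup(C_k\cap\alpha)$. This is $q_{k+1}$. Choose all later $\gamma_m<\delta$ in $C_k$.

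At a limit stage $l$, take the limit. We check that it is a condition. Coordinates below $\gamma_l$ have stabilized, and $\gamma_l$ is not in the support. For $\alpha>\gamma_l$ in the support we have $\max b_\alpha>\gamma_l\geq l$, so the lower bound exists. Suppose $\alpha=\gamma_l\in I$, so that $l=\alpha$. The $\gamma_k$ with $k$ limit witness (P2). By a diagonal intersection, for all inaccessible $k=\gamma_k$ in a club of $\alpha$,
$$a_k^{q_l}=a_k^{q_k}=\lim_{m<k}a^{q_m}_k=\lim_{m<k}(a^{q_m}_\alpha)^k=(a^{q_l}_\alpha)^k.$$
This is (P1).

One point remains for $\bD$, when $l=\kappa$ and $a_\kappa$ gets a new top $\beta$. To keep $\dot c$ closed, we add $\sup j_E[\beta]$ as well as $j_E(\beta)$. The tops added at earlier limit stages contain a club of $\beta$ and have color $\emptyset$. So $j_E(a_\kappa)$ gives $\sup j_E[\beta]$ the color $\emptyset$, and $\dot c$ stays correct. Now $q_\delta$ is as required.
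\end{proof}

\begin{corollary}\label{cor:fusion}
Force with $\bS$, let $G$ be the induced generic on $\bP$, and let $\delta\in I\setminus A$.
\begin{enumerate}
\item Every $\delta$-sequence of ordinals is in $V[G_{\leq\delta}]$ and is covered by a set of size $\delta$ in $V$. Every function from $\delta$ to $\delta$ is bounded by one in $V$.
\item Every subset of $\delta$ has a name in $H(\delta^+)^V$ which uses only conditions from $\bigcup_{\gamma<\delta}\bP_{\leq\gamma}$.
\item $\GCH$ holds.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) and (2), let $\mathcal D_\gamma$ consist of the sets deciding the first $\gamma$ values. For (3), (2) handles $I\setminus A$, and $|\bS|=\kappa^+$ handles the cardinals above $\kappa$. By the closure of tails and Easton's lemma, $\mu$-sequences for $\mu<\kappa$ are added by $\bP_{\leq\mu}$. If $\mu$ is neither in $I$ nor a limit of $I$, this poset has size at most $\mu$. If $\mu$ is a singular limit of $I$, then $2^\mu=\mu^{\cf(\mu)}=\mu^+$.

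Finally, let $\mu\in A$, and let $\bS_0$ consist of the conditions of $\bP_{\leq\mu}$ with $b_\mu=1$. By mixing names, $\bP_{\leq\mu}$ is a projection of $\bS_0\times\bB_\mu$. The proof of Lemma \ref{lem:fusion} applies to $\bS_0$ at $\mu$, and $\bB_\mu$ remains $\mu^+$-c.c.\ after $\bS_0$. So this product, which has size $\mu^+$, adds only $\mu^+$ subsets of $\mu$.
\end{proof}

In $V[G]$, let $a^G_\kappa$ be the union of the colorings at $\kappa$. Let $\bQ$ consist of the pairs $(b,\dot c)\in H(\kappa^+)^V$ such that $b\in\bB_\kappa$ forces $\dot c$ to be correct for an initial segment of $a^G_\kappa$. By $(\dagger)$, $\bP^+$ is equivalent to $\bP*\dot\bQ$.

\begin{lemma}\label{lem:lift}
Let $\bS$ be $\bP$ or $\bD$, and let $\Gamma\subseteq\bS$ be generic, inducing $G\subseteq\bP$.
\begin{enumerate}
\item If $F\neq U$ is an extender on $\delta\notin A$, then $j_F[\Gamma]$ generates an $M_F$-generic filter.
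\item If $g\subseteq\bQ$ is $M_U[G]$-generic, then $j_U[\Gamma]$ and $G*g$ together generate an $M_U$-generic filter.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be as in (1), or $F=U$. A dense open $D\in M_F$ has the form $j_F(f)(\xi)$ with $\xi<\nu_F$, where all values of $f$ are dense open. Apply Lemma \ref{lem:fusion} to $\mathcal D_\gamma=f[\gamma^{++}]$. We get $q\in\Gamma$ such that $j_F(q)$ reduces $D$ to $\delta$. Now $j_F(\bS)_{\leq\delta}$ is $\bP_{\leq\delta}$ in case (1), and $\bP^+$ in case (2). By (P1) and (P2), $j_F(q')_{\leq\delta}$ is the $\bP_{\leq\delta}$-part of $q'$ for every $q'$. So the generated filter is the product of $G_{\leq\delta}$, respectively $G*g$, with the filter generated by the tails $j_F(q')_{>\delta}$. It meets $D$.
\end{proof}

We call the lifts given by (1) \textit{canonical}. They are internal to $V[\Gamma]$. In particular we have $j_E:V[G]\to M_E[G_1]$. In $V[G]$, put
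$$\bR=j_E(\bQ),\qquad\bT=\{(b,\tau)\mid b\in j_E(\bB_\kappa),\ (1,\tau)\in\bQ\},$$
with $\bT$ ordered as in $\bD'$. By $(\dagger)$, $\bD$ and $\bD'$ are equivalent to $\bP*\dot\bR$ and $\bP*\dot\bT$. By Corollary \ref{cor:fusion}, neither $\bR$ nor $\bT$ adds $\kappa$-sequences to $V[G]$.

\subsection{The ultrafilter}
Fix a generic $\Gamma=G*h$ for $\bD$, and let $V^*=V[\Gamma]$. From $h$ we obtain a $V[G]$-generic $B\subseteq j_E(\bB_\kappa)$, its club $C\subseteq\kappa_1$, and a club $c\subseteq j_E(\kappa^+)$.

\begin{lemma}\label{lem:generate}
Every element of $M_E[B]$ is $j_E(\tau)^B$ for some $\bB_\kappa$-name $\tau\in V$. For bounded subsets of $j_E(\kappa^+)$, one can take $\tau\in H(\kappa^+)$.
\end{lemma}
\begin{proof}
By the maximum principle, these values form an elementary substructure $X$ of $M_E[B]$ containing $j_E[V]$ and $C$. Since $\kappa\notin C$, the set $C\cap\kappa$ is bounded, and so $\min(C\setminus\kappa)\in X$. Thus $\eta=\min(X\cap[\kappa,\kappa_1))$ exists. It is closed under $j_E(f)$ for every $f:\kappa\to\kappa$ in $V$, since the least counterexample would lie in $X\cap\eta=\kappa$. Hence $\eta=\kappa$.

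Given $\xi<\kappa_1$, genericity over $V$ provides an $f$ such that the first point of $C$ above $j_E(f)(\kappa)$ is $j_E(f)(\kappa)+\xi+1$. So $\kappa_1\subseteq X$, and $X=M_E[B]$. The last assertion follows from the $\kappa^+$-c.c.
\end{proof}

Lift $j_E$ canonically to $V^*$. Then apply Lemma \ref{lem:lift}(2) in $M_E$ to $j_E(U)$, with $g=h$. This is allowed because $M_E[G_1]\subseteq V[G]$. The composition is an embedding $j:V^*\to M[H]$, defined in $V^*$, where $M=\Ult(M_E,j_E(U))$. Let
$$W=\{X\subseteq\kappa\mid\kappa_1\in j(X)\}.$$
The hull of $\kappa_1$ in $M[H]$ contains $B$. It also contains $j_E(\tau)=j(\gamma\mapsto\tau^\gamma)(\kappa_1)$ for each $\tau\in H(\kappa^+)^V$. By Lemma \ref{lem:generate}, it contains every ordinal below $\kappa_1$. Hence $j=j_W$ and $[id]_W=\kappa_1$.

Let $T$ be the set of $\tau\in H(\kappa^+)^V$ such that $j_E(\tau)^B$ is a bounded initial segment of $c$.

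\begin{lemma}\label{lem:stat}
For $\tau\in T$, the set $\{\beta<\kappa^+\mid\cf(\beta)=\omega,\ a^G_\kappa(\beta)=\tau\}$ is stationary in $V^*$.
\end{lemma}
\begin{proof}
Take a name for a club of $\kappa^+$, and a condition $(p,b,\dot c)$ in which $b$ forces $j_E(\tau)\sqsubseteq\dot c$. Extend it $\omega$ times, deciding a point of the club between any two successive tops of $a_\kappa$. The top $\beta$ of the limit is forced into the club. Use $(\dagger)$ to change its color from $\emptyset$ to $\tau$. If the club used in $(\dagger)$ is thin enough, only the newly added tops are recolored, so the result still extends every term of the sequence. It is a condition, since $j_E(\tau)$ is forced to be an initial segment of the original $\dot c$.
\end{proof}

Consider a finite iteration $\la M_m,i_{m,n}\ra$ of $V=M_0$ by extenders $F_m$ with increasing critical points $\delta_m$, for $m<n$. Write $i_m=i_{0,m}$, and call $m$ a \textit{main step} if $\delta_m=i_m(\kappa)$.

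\begin{lemma}\label{lem:unique}
In $V^*$ there is at most one $M_n$-generic filter $H'\supseteq i_n[\Gamma]$. If there is one, then:
\begin{enumerate}
\item $\delta_m\notin i_m(A)$ for all $m$.
\item If $F_m=i_m(U)$, then there is a main step before $m$, and the last such step $l$ has $F_l=i_l(E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $H'$, we show by induction that $\Gamma_m=i_{m,n}^{-1}[H']$ is $M_m$-generic and does not depend on $H'$. Assume this for $m$. Then $i_{m,n}$ lifts to $M_m[\Gamma_m]$. If $\delta_m\in i_m(A)$, then $\Gamma_m$ adds a club of $\delta_m$ containing no $M_m$-inaccessible. Its image contains $\delta_m$, which is inaccessible in $M_n$. This contradiction proves (1). If $F_m\neq i_m(U)$, Lemma \ref{lem:lift}(1) completes the step.

Suppose $F_m=i_m(U)$, and let $\lambda=i_m(\kappa)$. The later critical points are above $\lambda$, so $H'_{\leq\lambda}$ is $M_{m+1}$-generic for $i_m(\bP^+)$. At $\lambda$ it adds a filter $B'\subseteq i_m(\bB_\kappa)$, with club $C'$, and a club $c'\subseteq i_m(\kappa^+)$. By the chain condition, $B'$ is $M_m$-generic. By Lemma \ref{lem:lift}(2), $\Gamma_{m+1}$ is generic and is determined by $\Gamma_m,B',c'$. It remains to determine $B'$ and $c'$.

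The map $i_m\res\kappa^+$ is cofinal in $i_m(\kappa^+)$ and continuous at points of countable cofinality. So for $\tau\in T$, Lemma \ref{lem:stat} gives $\beta$ with $a^G_\kappa(\beta)=\tau$ and $i_m(\beta)\in c'$. The color of $i_m(\beta)$ is $i_m(\tau)$, and $c'$ is correct. Hence
\begin{equation}\label{eq:type}
i_m(\tau)^{B'}\sqsubseteq c'\quad\text{for all }\tau\in T.
\end{equation}
Given a sentence of the $\bB_\kappa$-forcing language, apply \eqref{eq:type} to a name for $\emptyset$ if the sentence holds and for $\{\{1\}\}$ if it fails. By Lemma \ref{lem:generate}, we see that
$$e:M_E[B]\to M_m[B'],\qquad e(j_E(\tau)^B)=i_m(\tau)^{B'},$$
is well defined and elementary. It maps $M_E$ into $M_m$, and $e\circ j_E=i_m$.

The nonzero ordinals below $\lambda$ which are closed under $i_m(f)$, for all $f:\kappa\to\kappa$ in $V$, are exactly the $\delta_l$ for main steps $l<m$. To see this, note that the other steps fix the current image of $\kappa$ and are continuous at it. At a main step $l$, the earlier generators are bounded in $\delta_l$. So each function from $\delta_l$ to $\delta_l$ in $M_l$ is eventually dominated by some $i_l(f)$. By Fact \ref{fact:K}(1), $\sup_fi_m(f)(\delta_l)$ is then the next main critical point.

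Both $e(\kappa)$ and $\sup e[\kappa_1]$ are closed under these functions. If $\sup e[\kappa_1]<\lambda$, it is therefore inaccessible in $M_m$. But it is a limit of $e[C]\subseteq C'$, which is impossible. So the ordinals $i_m(f)(e(\kappa))$ are cofinal in $\lambda$, and $e(\kappa)=\delta_l$ for the last main step $l<m$.

For $X\subseteq\kappa$ in $V$, we have $e(X)=e(j_E(X)\cap\kappa)=i_m(X)\cap\delta_l=i_l(X)$. So $e$ and $i_l$ agree on $H(\kappa^+)^V$. Since $e(\kappa^+)=i_l(\kappa^+)=\sup i_l[\kappa^+]$, they agree on the subsets of $\kappa^+$ in $M_E$. Hence they agree on all ordinals below $\nu_E$. As $\cf(\nu_E)=\kappa^+$,
$$\nu_{F_l}=(\delta_l^{++})^{M_m}=e(\nu_E)\geq\sup i_l[\nu_E]=i_l(\nu_E).$$
Thus $F_l$ is $i_l(E)$ or $i_l(U)$. Since $\kappa\notin j_E(A)$, we have $\delta_l\notin i_m(A)$, so $F_l=i_l(E)$. This proves (2).

Now $e\res M_E$ is given by $e(j_E(f)(\xi))=i_m(f)(i_l(\xi))$ for $\xi<\nu_E$, independently of $H'$. It is continuous at $\kappa_1$ and at $j_E(\kappa^+)$. So $C'$ is the union of the images of the bounded initial segments of $C$. Also, every ordinal below $i_m(\kappa^+)$ lies in $e(x)$ for some $x\in M_E$ of size less than $\kappa_1$ there. In the second model, this determines the Cohen part of $B'$ from $e[B]$. Thus $B'$ is determined. Finally, by Lemma \ref{lem:generate} and \eqref{eq:type}, $c'=\bigcup_{\tau\in T}i_m(\tau)^{B'}$.
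\end{proof}

\begin{proposition}\label{prop:UA}
$V^*$ satisfies $\UA$, and $W$ is irreducible.
\end{proposition}
\begin{proof}
Call an ultrafilter of $V^*$ \textit{basic} if its embedding is $j_W$ or a canonical lift. Let $Z$ be any ultrafilter of $V^*$. By Fact \ref{fact:K}(3), $j_Z$ lifts a finite iteration, to which Lemma \ref{lem:unique} applies. Between a use of $U$ and the preceding use of $E$, all extenders are smaller than the critical point of that use of $U$. They commute with it, so we can make the two uses adjacent without changing the iteration map.

The rearranged iteration has a lift which is a composition of internal embeddings, each a canonical lift or an image of $j_W$. By uniqueness, this lift is $j_Z$. By Lemma \ref{lem:factor}, each factor is an ultrapower embedding. So every ultrapower is a finite iteration by basic ultrafilters.

The canonical lift of $j_E$ is not an ultrapower embedding. Otherwise it would have a seed $\xi<\nu_E$. Every ordinal in the hull of $\xi$ is decided by some $j_E(q)$, so $\xi$ would also be a seed of $M_E$.

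Next, any two nonisomorphic basic ultrafilters are $\prec$-comparable. This is clear if their critical points differ. By Corollary \ref{cor:fusion}(2), a basic ultrafilter lifting $F$ on $\delta$ is computable from $F$, $H(\delta^+)^V$ and $G_{\leq\delta}$. These belong to the lifted ultrapower by any $F'\rhd F$. If $F\lhd E$, they also belong to $M[H]=M_W$.

If $X,X'$ are basic and $M_{X'}\RF M_X$, then either of $X'\prec X$ and $X\prec X'$ would give $X'\in M_{X'}$. So $X\equiv_{RK}X'$. It follows that the basic ultrafilters are exactly the irreducible ones.

We conclude as in \cite[\S9]{RF}. By Lemma \ref{lem:prec}(1), two irreducible steps from the same model complete to a commuting square whose other sides are trivial or irreducible. This remains true in every ultrapower. Hence any two finite iterations can be compared by filling in a finite grid.
\end{proof}

\section{Galvin ultrafilters in the extension}\label{sec:galvin}

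We start with the second model, where the argument adapts the use of Cohen functions in \cite{BGi}.

\begin{proposition}\label{prop:nongalvin}
In the second model, $W$ is not Galvin.
\end{proposition}
\begin{proof}
Let $x:j_E(\kappa^+)\to2$ be the Cohen part of $B$, and let $x_\gamma$ be the Cohen function which $G$ adds at $\gamma\in A$. For $\beta<\kappa^+$, put $\varepsilon(\beta)=x(j_E(\beta))$ and
$$X_\beta=\{\gamma\in A\mid x_\gamma(\beta^\gamma)=\varepsilon(\beta)\}\in W.$$
Suppose that $|J|=\kappa$ and $\bigcap_{\beta\in J}X_\beta\in W$. Then $\varepsilon\res J\in V[G]$. Choose $\pi:\kappa\to\kappa^+$ in $V$ whose range covers $J$. For $W$-almost all $\gamma$, every $k<\gamma$ with $\pi(k)\in J$ satisfies $x_\gamma(\pi^\gamma(k))=\varepsilon(\pi(k))$. Evaluating at $\kappa_1$ gives $j_E(\varepsilon\res J)\subseteq x$. This function belongs to $M_E[G_1]$ and has size $\kappa_1$ there. But $x$ is generic over $M_E[G_1]$ for conditions of size less than $\kappa_1$, a contradiction.
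\end{proof}

In the first model we run Galvin's diagonal argument on the sets and, simultaneously, on the conditions which force them into $W$.

\begin{proposition}\label{prop:galvin}
In the first model, $W$ is Galvin.
\end{proposition}
\begin{proof}
Work in $V[G]$, which contains all the subsets of $\kappa$ in $V^*$. By Lemma \ref{lem:lift}(2), a generic for $\bQ$ determines a lift of $j_U$ to $V[G]$. For $X\subseteq\kappa$, let $O(X)$ be the set of conditions in $\bQ$ which force $\kappa\in j_U(X)$. The operation $O$ takes finite and diagonal intersections to intersections. By the construction of $W$,
$$X\in W\iff h\cap j_E(O(X))\neq\emptyset.$$

For $t=(b,\tau)\in\bT$, let $\hat t=(b,j_E(\tau))\in\bR$. By Lemma \ref{lem:generate}, every $r\in\bR$ has an extension of the form $\hat t$. If $r\leq\hat t_0$, we can take $t\leq t_0$: mix $\tau$ with the name in $t_0$ wherever $\tau$ fails to be a correct end extension of it.

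Suppose $r$ forces that $\la\dot X_i\mid i<\kappa^+\ra$ is a sequence of distinct members of $W$. Say that $t=(b,\tau)$ \textit{captures} $(i,X,Y)$ if
$$\hat t\Vdash\dot X_i=X,\qquad\hat t\in j_E(O(X)),\qquad Y=\{s\in\bC_\kappa\mid(s,\tau)\in O(X)\}.$$
Then $Y\subseteq V_\kappa$ is open in $\bC_\kappa$, and $b\in j_E(Y)$. For each $i$, any $t$ with $\hat t\leq r$ has an extension which captures a triple with index $i$.

For $\gamma<\kappa$ and $x,y\subseteq V_\gamma$, consider the $t\in\bT$ satisfying one of the following:
\begin{enumerate}
\item[(a)] Some $t'\geq t$ captures a triple $(i,X,Y)$ with $X\cap V_\gamma=x$ and $Y\cap V_\gamma=y$.
\item[(b)] No extension of $t$ captures such a triple.
\end{enumerate}
This defines $\kappa$ many dense open sets. Since $\bT$ adds no $\kappa$-sequences, some $t$ with $\hat t\leq r$ lies in all of them. Fix a witness for each instance of (a), and let $i^*$ be above all their indices. Take $t^*=(b^*,\tau^*)\leq t$ capturing some $(i^*,X^*,Y^*)$. Choose an increasing $f:\kappa\to\kappa$ with $f(k)>k$, such that $b^*$ has rank below $j_E(f)(\kappa)$.

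For each $k<\kappa$, the condition $t^*$ refutes (b) for the traces of $X^*,Y^*$ on $V_{f(k)}$. So one of our witnesses $t_k\geq t$ captures a triple $(i_k,X_k,Y_k)$ with
$$X_k\cap V_{f(k)}=X^*\cap V_{f(k)},\qquad Y_k\cap V_{f(k)}=Y^*\cap V_{f(k)}.$$
No $X_k$ equals $X^*$, so there are $\kappa$ many distinct $X_k$.

Write $j_E(\la Y_k\mid k<\kappa\ra)=\la Y'_k\mid k<\kappa_1\ra$. For $k<\kappa$, we have $b^*\in Y'_k$ because $t^*\leq t_k$. For $k\geq\kappa$, we have $b^*\in Y'_k$ because $Y'_k$ agrees with $j_E(Y^*)$ below rank $j_E(f)(\kappa)$. Hence $b^*\in j_E(Y)$, where $Y=Y^*\cap\bigcap_{k<\kappa}Y_k$. For every $s\in Y$,
$$(s,\tau^*)\in O(X^*)\cap\bigcap_{k<\kappa}O(X_k)=O(X^*\cap\Delta_{k<\kappa}X_k).$$
The agreement of $X_k$ with $X^*$ gives $X^*\cap\Delta_{k<\kappa}X_k\subseteq\bigcap_{k<\kappa}X_k$. So $\hat t^*\leq r$ forces $\bigcap_{k<\kappa}\dot X_{i_k}\in W$.
\end{proof}

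\begin{theorem}\label{thm:models}
Relative to a strong cardinal, the following is consistent: $\UA+\GCH$ holds, there is no inner model with a strong cardinal, and some irreducible $\kappa$-complete ultrafilter $W$ over $\kappa$ is neither an iterated sum of $p$-points nor isomorphic to a Dodd sound ultrafilter. One can arrange that $W$ is Galvin, and one can arrange that it is not.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:fusion} and Proposition \ref{prop:UA}, $V^*$ satisfies $\UA+\GCH$ and $W$ is irreducible. The core model of $V^*$ is $V$, so there is no inner model with a strong cardinal.

Every $f:\kappa\to\kappa$ in $V^*$ is bounded by a function in $V$, so $j_W(f)(\kappa)<\kappa_1=[id]_W$. By the Puritz--Kanamori criterion \cite[Proposition 2.1]{Ben}, $W$ is not a $p$-point. Being irreducible, it is not an iterated sum of $p$-points. If $\kappa$ carries a $\kappa$-complete Dodd sound ultrafilter which is not a $p$-point, then $\kappa$ is a limit of superstrong cardinals \cite[Proposition 3.8]{Ben}. So $W$ is not isomorphic to a Dodd sound ultrafilter. Propositions \ref{prop:nongalvin} and \ref{prop:galvin} give the last assertion.
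\end{proof}

\section{Open questions}

Theorem \ref{thm:IUH} answers \cite[Question 9.3]{RF} only in the presence of $\GCH$. We used $\GCH$ for Fact \ref{fact:irr}, and to place small ultrafilters inside closed ultrapowers.
\begin{question}
Can $\GCH$ be removed from Theorem \ref{thm:IUH}?
\end{question}
The construction in Section \ref{sec:forcing} needs only the extenders $E\lhd U$, which is less than a $(\kappa+2)$-strong cardinal.
\begin{question}
What is the exact consistency strength of $\UA$ together with a non-Galvin $\kappa$-complete ultrafilter over $\kappa$?
\end{question}

\end{document}
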